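\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}
\begin{document}

\title{Lifetime of the Laughlin state in an anharmonic optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the limit that the anharmonicity of a lattice site puts on the bosonic Laughlin state [A. Riera, arXiv:1002.3514]. Earlier criteria require this state to be the ground state. We ask instead how long a site can hold it, and we find the sharp condition in the lowest Landau level. For $N$ atoms with interaction $g$ and quartic anharmonicity $\gamma$, the relevant parameter is $\lambda=2\pi\gamma N^{3/2}/g$. For small $\lambda$ the fidelity remains $1-O(\lambda^2)$ for a time exponential in $\min(1/\lambda,\sqrt N)$. This holds at any rotation frequency, even where the Laughlin state lies far above the ground state. For large $\lambda$ and $N$ the fidelity is lost, and no eigenstate is close to the Laughlin state. The boundary $g=f(N)\sqrt{E_R/U_0}$ for holding the state therefore has $f\sim N^{3/2}$, whereas $N^4$ was expected for the ground state. The proofs are analytic. They use the recently obtained uniform gap of the contact interaction.
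\end{abstract}

\maketitle

\section{Introduction}

The simplest fractional quantum Hall liquids are described by Laughlin's wave function \cite{Laughlin}. For $N$ bosons at filling $1/2$ it reads
\be
\Psi(z_1,\dots,z_N)\propto\prod_{i<j}(z_i-z_j)^2\,e^{-\sum_i|z_i|^2/2}.
\ee
Repulsive atoms form this state in a rapidly rotating harmonic trap. Tight confinement enlarges the gap, which led Popp, Paredes and Cirac to propose one droplet per site of a deep optical lattice \cite{Popp}. Small clusters have since been rotated in lattice sites \cite{Gemelke}, and two-atom Laughlin states have been realized \cite{Leonard,Lunt}.

A tight trap is also anharmonic. Riera \cite{Riera} included the term $-\gamma r^4$ of a site of depth $U_0$, with $\gamma=\frac{3}{64}\sqrt{E_R/U_0}$ and $E_R$ the recoil energy. He found by exact diagonalization for $N=3,4,5$ that the ground state is the Laughlin state above a boundary
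\be
g=f(N)\sqrt{E_R/U_0},\label{boundary}
\ee
and he expected $f(N)$ to grow as $N^4$. For a confining quartic term, Rougerie, Serfaty and Yngvason \cite{RSY} proved that the ground state is strongly correlated under a condition which, near the Laughlin angular momentum, requires $\gamma N^3\ll g\Delta$. Here $\Delta$ is the dimensionless gap of the interaction. Roussou {\it et al.} \cite{Roussou} found numerically that the overlap of the ground state with $\Psi$ drops steeply with $N$. They also estimated that a giant vortex takes over at $\gamma\sim gN^{-3/2}$. That exponent coincides with ours, but it comes from an energy balance between ground states and gives no stability of $\Psi$ below it.

Uniform gaps for the Laughlin parent Hamiltonians were obtained recently, for fermions \cite{OpenAI1,Scheer} and for bosons \cite{Seidel}. The fermionic gap on the sphere survives potentials that are small in supremum norm \cite{OpenAI2}. The quartic term varies by $\gamma N^2$ across the cloud, so a result of that kind could at best cover $\gamma N^2\ll g$. Long-lived states in perturbed gapped systems are known from Refs.~\cite{Teufel,Yin}. Those theorems concern local observables in lattice models, and do not give the $N$-body fidelity of continuum bosons.

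In this paper we prove that a site holds the Laughlin state for exponentially long times if $\gamma N^{3/2}\ll g$, and that it does not if $\gamma N^{3/2}\gg g$. The stable region includes the range $N^{-2}\ll\gamma/g\ll N^{-3/2}$, in which the ground-state criterion provably fails. We first reduce the site potential to one bound on its spectrum. We then derive estimates for the interacting system, prove the two theorems, and translate them into a laser intensity.

\section{One body Hamiltonian}

\subsection{Harmonic case}

We measure energies in units of $\hbar\omega$, times in units of $1/\omega$ and lengths in oscillator lengths, where $\omega$ is the frequency of the site. As in Ref.~\cite{Riera}, the atoms are restricted to the lowest Landau level (LLL), with orbitals $\varphi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$. In a harmonic site rotating at frequency $\Omega$, their energies are $w(m)=(1-\Omega/\omega)m$ up to a constant.

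\subsection{Anharmonic correction}

Any radial potential $U(\varrho)$, $\varrho=r^2$, is diagonal in this basis. We write
\[
w''(m)=w(m+1)-2w(m)+w(m-1),
\]
and use the same notation for other sequences. Two integrations by parts give
\be
w''(m)=\int_0^\infty U''(\varrho)\,\frac{\varrho^{m+1}e^{-\varrho}}{(m+1)!}\,d\varrho,\qquad m\ge1.
\ee
The quartic model has $w''=-2\gamma$.

The expansion need not be truncated. The angular average of the triangular lattice potential has the form $-AJ_0(b\sqrt\varrho)$, and a Gaussian tweezer has the form $-Ae^{-b\varrho}$. In both cases each derivative is largest in modulus at $\varrho=0$; for the Bessel function this follows from $|J_n(x)|\le(x/2)^n/n!$. With $U'(0)=1/2$ and $U''(0)=-2\gamma$ one has $U'''(0)=O(\gamma^2)$. Hence
\be
|w''(m)|\le2\gamma,\qquad |w''(m)+2\gamma|\le C\gamma^2m .\label{curv}
\ee
Throughout, $c$, $C$ and $N_0$ are positive absolute constants, which may change from line to line.

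\subsection{Rotation frequency}

The rotation changes $w$ only by a term linear in $m$. At fixed total angular momentum this is a constant. It decides which sector contains the ground state, but not how a given state evolves. Conservation of angular momentum was used in the same spirit in Ref.~\cite{Roncaglia}. All our results are therefore independent of $\Omega$, and they also hold beyond the centrifugal limit of Ref.~\cite{Riera}.

\section{Many particle problem}

\subsection{Hamiltonian and gap}

Let $p$ run over pairs of atoms. Denote by $M_p$ and $\hat l_p$ the total and relative angular momentum of a pair, and by $P_p$ the projector onto $\hat l_p=0$. Let $I_l$ be the number of pairs with $\hat l_p=l$. The Hamiltonian is
\be
H=W+uI,\qquad W=\sum_iw(m_i),\qquad I=I_0=\sum_pP_p,\qquad u=\frac{g}{2\pi}>0 .
\ee
We work in the finite-dimensional sector $\cH$ of angular momentum $N(N-1)$. There the normalized state $\Psi$ is the only zero mode of $I$. It occupies only orbitals with $m\le2N-2$. Let $\Delta\in(0,1]$ be any number such that
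\be
I\ge\Delta\,(1-\ket\Psi\bra\Psi)\quad\text{on }\cH .\label{gap}
\ee

Seidel and Tang \cite[Eq.~(29)]{Seidel} obtain $I^2\ge\frac{3}{250}I$ in the plane for every $N$, so one may take $\Delta=3/250$. Their paper outlines the argument and refers to archived releases for the full proof. We keep $\Delta$ explicit in both theorems, which therefore do not depend on that result. It is used only in Sec.~\ref{sec:laser}.

\subsection{Estimates for pairs}

Write $\ket{M,l}$ for the states of one pair. Then
\[
\ket{M,0}=\sum_m\sqrt{\beta_M(m)}\,\ket{m,M-m},\qquad \beta_M(m)=2^{-M}\binom Mm .
\]
A function $f(m,M)$ defines a diagonal operator $f_p$ on each pair. For an orbital cutoff $Q$ we put
\[
\|f\|_Q=\max_{M\le2Q}\big\|(\hat l+2)f\ket{M,0}\big\| .
\]
The first lemma controls the number of close pairs without any assumption on the density.

\begin{lemma}\label{l1}
For at most $N$ atoms, $\sum_lI_l/[(l+1)(l+2)]\le I+N$. If all atoms in $\phi$ have $m\le Q$, then
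\be
\sum_p\|P_pf_p\phi\|^2\le\|f\|_Q^2\,\bra\phi I+N\ket\phi .\label{pair}
\ee
\end{lemma}

\begin{pf}
It suffices to treat $N$ atoms. Let $\rho_\xi=\sum_ie^{\xi\hat a_i^\dagger-\bar\xi\hat a_i}$ be the guiding-center density \cite{GMP}, where $\hat a_i$ lowers $m_i$. Let $S(s)\ge0$ be the average of $\rho_\xi^\dagger\rho_\xi$ over the circle $|\xi|^2=s/2$. Each cross term displaces a relative coordinate by $\sqrt2\,\xi$, so
\be
S(s)=N+2\sum_l\cL_l(s)\,I_l,\qquad \cL_l(s)=e^{-s/2}L_l(s).\label{S}
\ee
The Laguerre functions $\cL_l$ are orthonormal on $(0,\infty)$, and $\int\cL_l=2(-1)^l$. For $0\le x<1$ their generating function satisfies
\[
0\le\sum_lx^l\cL_l(s)=\frac{1}{1-x}\,e^{-\frac s2\frac{1+x}{1-x}}\le\frac{\cL_0(s)}{1-x}.
\]
Integration against $S$ gives $(1-x)\sum_lx^lI_l\le I+N$. Integration over $x$ proves the first claim.

For the second, the Cauchy--Schwarz inequality gives $\bar fPf\le\|f\|_Q^2(\hat l+2)^{-2}$ in each block $M\le2Q$. Sum this over pairs.
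\end{pf}

Given a real sequence $y$, put
\be
Y=\sum_iy(m_i),\qquad d(m,M)=y(m)+y(M-m)-c_M,\label{d}
\ee
where $c_M$ makes the $\beta_M$-average of $d$ vanish. The operator $Y-d_p$ commutes with $P_p$, so only $d_p$ can bring the pair into contact. Since $d$ is even about $m=M/2$, it depends on the curvature of $y$ and not on its slope.

\begin{lemma}\label{l2}
Let $|y''|\le2\alpha$, and let $\zeta$ be complex with $|\zeta|\alpha Q\le1/32$. Then
\[
\|e^{\zeta d}-1\|_Q\le C|\zeta|\alpha Q,\qquad\|e^{\zeta d}-1-\zeta d\|_Q\le C(|\zeta|\alpha Q)^2 .
\]
\end{lemma}

\begin{pf}
Extend $y$ linearly to $m=-1$. Put $D=2m-M$ and $\delta_\pm=d(m\pm1,M)-d(m,M)$. Summing second differences gives
\[
|\delta_++\delta_-|\le4\alpha,\qquad|\delta_\pm|\le2\alpha(|D|+1),\qquad|d|\le\tfrac\alpha2(D^2+M).
\]
Since $\hat l=\frac12(M-\hat a_1^\dagger\hat a_2-\hat a_2^\dagger\hat a_1)$,
\[
\hat l\,e^{\zeta d}\ket{M,0}=-e^{\zeta d}\Big[\tfrac m2(e^{\zeta\delta_-}-1)+\tfrac{M-m}{2}(e^{\zeta\delta_+}-1)\Big]\ket{M,0}.
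\]
Let $|\zeta|\alpha Q\le1/16$ and $M\le2Q$, so that $|\zeta\delta_\pm|\le1$. The part of the bracket linear in $\zeta$ is $\frac\zeta4[M(\delta_++\delta_-)+D(\delta_--\delta_+)]$. The remainder is at most $CM|\zeta|^2\alpha^2(|D|+1)^2$. Both are bounded by $C(1+D^2/Q)$. Also $|e^{\zeta d}|^2\le Ce^{D^2/16Q}$.

Under $\beta_M$, $D$ is a sum of $M$ independent signs, so the average of $e^{D^2/8Q}$ is at most $\sqrt2$. Thus $\|e^{\zeta d}\|_Q\le C$ on this disk of $\zeta$. Cauchy's estimates on the disk of half the radius give the claims.
\end{pf}

When $y''$ is controlled only on the occupied orbitals, we continue $y$ linearly beyond them. This does not change $Y$ on the states considered.

\subsection{Fluctuations of one body observables}

The next lemma uses exponential weights, as in the Combes--Thomas method \cite{CT}. The principle that a gap implies concentration appears in Refs.~\cite{GM,Kuwahara}.

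Fix an integer $Q\ge6N$, and let $\Pi$ project onto the states of $\cH$ with all $m_i\le Q$. With a small absolute constant $c_0$, define
\be
\Lambda=\frac{u\Delta}{32},\qquad\alpha_0=\frac{c_0\sqrt\Delta}{Q\sqrt N}.
\ee

\begin{lemma}\label{l3}
Let $V$ be real and diagonal in the occupation basis, with $\|V\|\le\Lambda$. Let $\Phi$ be a normalized ground state of $\Pi(uI+V)\Pi$ on $\Pi\cH$. If $|y''(m)|\le2\alpha_0$ for $1\le m<Q$, then
\be
\|e^Y\Phi\|\,\|e^{-Y}\Phi\|\le2 .\label{two}
\ee
\end{lemma}

\begin{pf}
The ground energy $E_0$ satisfies $|E_0|\le\Lambda$, because $I\ge0$ and $\Psi\in\Pi\cH$. Let $\phi=e^Y\Phi/\|e^Y\Phi\|$ and $\cI=\bra\phi I\ket\phi$. The scalar product of the eigenvalue equation with $e^Y\phi$ gives
\[
\sum_p\av{P_pe^{d_p}\phi\,|\,P_pe^{-d_p}\phi}=u^{-1}\bra\phi E_0-V\ket\phi\le\Delta/16 .
\]
Write $e^{\pm d}=1+(e^{\pm d}-1)$ and apply Lemmas \ref{l1} and \ref{l2}. With $\delta=C\alpha_0Q$, the left side is at least
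\[
\cI-2\delta\sqrt{\cI(\cI+N)}-\delta^2(\cI+N)\ge\tfrac34\cI-5\delta^2(\cI+N).
\]
Choose $c_0\le1/32$ so that $5\delta^2N\le\Delta/16$. Then $\cI\le\Delta/4$, and Eq.~(\ref{gap}) gives $|\av{\Psi|\phi}|^2\ge3/4$.

The same holds for $-Y$. The normalized vectors along $e^Y\Phi$ and $e^{-Y}\Phi$ therefore have an overlap of modulus at least $3/4-1/4$. Since $\av{e^Y\Phi|e^{-Y}\Phi}=1$, this is Eq.~(\ref{two}).
\end{pf}

From now on $\av{\cdot}$ denotes the expectation in $\Psi$. Take $V=0$ and $Q=6N$, and suppose that $|y''(m)|\le2\alpha$ for $1\le m<2N$. Apply the lemma to $\theta(Y-\av Y)$ with $\theta=\alpha_0/\alpha$. Both factors in Eq.~(\ref{two}) are at least one by Jensen's inequality, so $\av{\cosh2\theta(Y-\av Y)}\le4$. Hence
\be
\|(Y-\av Y)\Psi\|\le C\alpha N^{3/2}/\sqrt\Delta .\label{var}
\ee

\subsection{Pairs with relative angular momentum two}

The two lemmas of this subsection are needed only for the converse theorem. Let $b_k(z)$ annihilate an atom in the orbital $\varphi_k$ translated to the point $z$. The operators
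\[
B_z=b_0(z)^2/\sqrt2,\qquad R_z=b_0(z)b_2(z)/\sqrt2-b_1(z)^2/2
\]
annihilate a pair with $l=0$ and $l=2$, respectively, whose center of mass is in the coherent state at $z$. With $d\nu=2\,d^2z/\pi$, completeness of coherent states gives $I=\int B_z^\dagger B_z\,d\nu$ and
\be
\int(2|z|^2)^nR_z^\dagger R_z\,d\nu=\sum_p\mathbf 1(\hat l_p=2)\prod_{k=1}^n(M_p-2+k).\label{R}
\ee
For $n=0$ this operator is $I_2$. For $n=2$ we call it $J$. We also use
\be
b_0^\dagger(z)b_0(z)\le1+B_z^\dagger B_z,\label{occ}
\ee
which is the inequality $n\le1+\binom n2$ for an occupation number, as in Ref.~\cite{Seidel}.

\begin{lemma}\label{l4}
For every bosonic state $\phi$,
\[
\|I\phi\|^2\le C\bra\phi I\ket\phi+C\sum_{p\cap q=\emptyset}\|P_pP_q\phi\|^2 .
\]
\end{lemma}

\begin{pf}
The sum over ordered disjoint pairs equals $\iint\|B_zB_{z'}\phi\|^2d\nu\,d\nu'$. We have
\[
[B_z,B_{z'}^\dagger]=o^2+2o\,b_0^\dagger(z')b_0(z),\qquad|o|=e^{-|z-z'|^2/2}.
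\]
Normal ordering $I^2$ therefore gives that sum, the term $\bra\phi I\ket\phi$, and a three-body term. By Cauchy--Schwarz, the last is at most $2\iint|o|\,\|b_0(z')B_z\phi\|^2d\nu\,d\nu'$. Apply Eq.~(\ref{occ}) at $z'$, with $|o|\le1$ and $\int|o|\,d\nu'=4$.
\end{pf}

\begin{lemma}\label{l5}
For $N\ge N_0$, $\;cN^3\le\av J\le CN^3$ and $\|(J-\av J)\Psi\|^2\le CN^5/\Delta$.
\end{lemma}

\begin{pf}
{\it Upper bounds.} Lemma \ref{l1} gives $\av{I_2}\le12N$. Since $M_p\le4N$ in $\Psi$, the expectation of Eq.~(\ref{R}) is at most $CN^{n+1}$ for $n=2,4$.

Annihilation operators map zero modes of $I$ to zero modes. By Eq.~(\ref{occ}), $b_0(z)$ has norm at most one on them. For $k\le2$, $b_k(z)$ is a superposition of the $b_0(z')$ with an integrable weight that depends in modulus only on $z-z'$. Hence $b_k(z)$ and $b_k^\dagger(z)$ are bounded by $C$ on zero modes. In particular $\|R_z\Psi\|\le C$.

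The commutator $[B_z,R_{z'}^\dagger]$ is a sum of constants and of terms $b_k^\dagger(z')b_0(z)$ with $k\le2$. Its coefficients are bounded by $Ce^{-|z-z'|^2/4}$. Since $B_zR_{z'}\Psi=0$,
\[
\|B_zJ\Psi\|\le C\int e^{-|z-z'|^2/4}\,|z'|^4\,\|R_{z'}\Psi\|\,d\nu' .
\]
Equation (\ref{gap}) and Young's convolution inequality give
\[
\Delta\|(J-\av J)\Psi\|^2\le\int\|B_zJ\Psi\|^2d\nu\le C\int|z|^8\|R_z\Psi\|^2d\nu\le CN^5 .
\]

{\it Lower bound.} We use a nonnegative test function, in the manner of the linear programming bounds for sphere packings \cite{CE}:
\begin{align*}
v(s)&=(s+7)(s-4)^2(s-12)^2e^{-s/2}\\
&=9824\cL_0+4232\cL_1+1760\cL_2+432\cL_3-120\cL_5 .
\end{align*}
There is no $\cL_4$ term. Moreover $\av{I_0}=0$, and $I_l=0$ for odd $l$ by Bose symmetry. Equation (\ref{S}) thus gives
\be
\int_0^\infty v\,\av S\,ds=14080N+3520\av{I_2}.\label{LP}
\ee
Let $n_m$ be the mean occupations in $\Psi$, and put $\hat n=\sum_mn_m\cL_m$. Then $|\hat n|\le N$, and $\av{S(s)}\ge|\av{\rho_\xi}|^2=\hat n(s/2)^2$. Since $v(0)=16128$, we can fix $x_0>0$ with $v\ge16000$ on $[0,2x_0]$.

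Take a smooth $h$ with $0\le h\le1$, equal to one on $[0,2]$ and to zero beyond $2.1$. Put $h_m=h(m/N)$ and $\hat h=\sum_mh_m\cL_m$. Then $\int\hat h\hat n=N$ and $\int\hat h^2\le2.1N+1$. The Laguerre coefficients of $x\hat h(x)$ are
\[
(2m+1)h_m-(m+1)h_{m+1}-mh_{m-1}=O(1/N),
\]
and only $O(N)$ of them are nonzero. Hence $\int_{x_0}^\infty|\hat h|\le x_0^{-1/2}\|x\hat h\|_2=O(N^{-1/2})$. It follows that $\int_0^{x_0}\hat h\hat n=N-O(\sqrt N)$, and by Cauchy--Schwarz $\int_0^{x_0}\hat n^2\ge N/2.1-O(\sqrt N)$.

The left side of Eq.~(\ref{LP}) is therefore at least $32000N/2.1-O(\sqrt N)$. For large $N$ this gives $\av{I_2}=\int\|R_z\Psi\|^2d\nu\ge0.3N$. The integrand is bounded, so at least half of this integral comes from $|z|^2\ge cN$. Equation (\ref{R}) then yields $\av J\ge cN^3$.
\end{pf}

\section{Results and discussion}

For $\gamma>0$ we define
\be
\lambda=\frac{\gamma N^{3/2}}{u},\qquad F(t)=\big|\bra\Psi e^{-iHt}\ket\Psi\big|^2 .
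\ee

\subsection{Below the threshold}

\begin{theorem}\label{t1}
Let $N\ge2$ and $Q\ge6N$. Suppose that $|w''(m)|\le2\gamma$ for $1\le m<Q$, and that $\epsilon=\gamma Q\sqrt N/(u\Delta^{3/2})\le c$. Then there are a normalized $\Phi\in\cH$ and a real $E$ such that
\be
\|\Phi-\Psi\|\le\frac{C\lambda}{\Delta^{3/2}},\qquad
\|(H-E)\Phi\|\le\Gamma\equiv Cu\Big(e^{-c/\epsilon}+N^2e^{-cQ\sqrt{\Delta/N}}\Big).
\ee
Consequently, for all $t$,
\be
1-F(t)\le C\big(\lambda^2/\Delta^3+\Gamma^2t^2\big).\label{fid}
\ee
\end{theorem}

The anharmonicity may have either sign, and nothing is assumed about the orbitals beyond $Q$. The main case is $Q=6N$. Under Eq.~(\ref{curv}) one may also take $Q\sim\gamma^{-1/2}$. At fixed $N$ and $u$, $\Gamma$ then vanishes faster than any power of $\gamma$.

\begin{pf}
The idea is to clip the many-body operator $W$ so that it cannot close the gap, and to show that the resulting ground state hardly notices. Put $X=W-\av W$, and let $V$ be $X$ with its eigenvalues clipped to $[-\Lambda,\Lambda]$. Let $\Phi$ and $E_0$ be as in Lemma \ref{l3}, with $\av{\Psi|\Phi}\ge0$.

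Let $\Phi_\perp$ be the component of $\Phi$ orthogonal to $\Psi$. The scalar product of the eigenvalue equation with $\Phi_\perp$, together with Eq.~(\ref{var}), gives
\[
(u\Delta-2\Lambda)\|\Phi_\perp\|\le\|V\Psi\|\le\|X\Psi\|\le C\gamma N^{3/2}/\sqrt\Delta .
\]
This proves the first bound. With $E=\av W+E_0$, the residual is
\be
(H-E)\Phi=(X-V)\Phi+u(1-\Pi)I\Phi .\label{res}
\ee

To bound the first term, note that
\[
\|\mathbf 1(|X|>\Lambda/2)\Phi\|\le2\|X\Psi\|/\Lambda+\|\Phi-\Psi\|\le C\epsilon\le\tfrac12 .
\]
Set $\theta=\alpha_0/\gamma$, so that $\theta\Lambda=c_0/(32\epsilon)$. The last estimate implies $\|e^{\mp\theta X}\Phi\|\ge\frac12e^{-\theta\Lambda/2}$. Lemma \ref{l3} then gives $\|e^{\pm\theta X}\Phi\|\le4e^{\theta\Lambda/2}$. Since $|X-V|\le\theta^{-1}e^{\theta(|X|-\Lambda)}$,
\[
\|(X-V)\Phi\|\le8\theta^{-1}e^{-\theta\Lambda/2}\le Cu\,e^{-c/\epsilon}.
\]

For the second term take $y(m)=\alpha_0[\max(m-2N,0)]^2$. Then $Y\Psi=0$, so $\|e^{-Y}\Phi\|\ge\av{\Psi|\Phi}\ge1/2$. Lemma \ref{l3} gives $\|e^Y\Phi\|\le4$. A collision can send an atom beyond $Q$ only if one of the two atoms has $m>Q/2$. On such configurations $Y\ge\alpha_0Q^2/36$. Using $\|I\|\le N^2/2$, we obtain
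\[
\|(1-\Pi)I\Phi\|\le2N^2e^{-\alpha_0Q^2/36}.
\]
This completes the bound on Eq.~(\ref{res}). Finally, $\|e^{-i(H-E)t}\Psi-\Psi\|\le2\|\Phi-\Psi\|+\Gamma|t|$, and the square of the left side bounds $1-F(t)$.
\end{pf}

\subsection{Above the threshold}

\begin{theorem}\label{t2}
Let $w(m)=\pm\gamma m^2+\tilde w(m)$, where $|\tilde w''(m)|\le2\kappa\gamma$ for $1\le m<2N$ and $0\le\kappa\le1$. For $N\ge N_0$ and $2\le\tau\le c\sqrt N$, put
\be
\cE=\frac{\ln\tau}{\tau}+\frac{\tau^3}{\lambda}+\frac{\tau}{\sqrt\Delta}\Big(\kappa+\frac1{\sqrt N}\Big).
\ee
Then every normalized eigenstate $\chi$ of $H$ has $|\av{\Psi|\chi}|^2\le C\cE$. Moreover,
\be
\frac1T\int_0^TF(t)\,dt\le C\cE\qquad\text{for all }T\ge T_0\equiv\frac{\tau}{\gamma N^{3/2}} .
\ee
\end{theorem}

\begin{pf}
We use Lemmas \ref{l1} and \ref{l2} with $Q=6N$.

{\it Dephasing by the quartic term.} Let $K=\sum_im_i^2$ and $\Psi_t=e^{-iKt}\Psi$, with $0<|t|\le c/N$. For $y=m^2$, Eq.~(\ref{d}) gives $d=(D^2-M)/2$. In terms of the center-of-mass and relative oscillators, $D=\hat a_{\rm cm}^\dagger\hat a_{\rm rel}+\hat a_{\rm rel}^\dagger\hat a_{\rm cm}$. Thus $d\ket{M,0}=\sqrt{M(M-1)/2}\,\ket{M,2}$, and
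\[
\sum_pd_pP_pd_p=J/2 .
\]
Since $K-d_p$ commutes with $P_p$, we have $P_pd_p\Psi=P_pK\Psi$ and $P_pe^{itd_p}\Psi_t=0$. Take the scalar product of the last identity with $P_pd_p\Psi$ and sum over $p$. With $r=e^{itd}-1-itd$,
\be
0=\av{IK\Psi|\Psi_t}+\frac{it}{2}\av{J\Psi|\Psi_t}+\sum_p\av{P_pd_p\Psi|P_pr_p\Psi_t}.\label{echo}
\ee

As $K$ is a one-body operator, $P_pP_qK\Psi=0$ for disjoint $p$ and $q$. Lemma \ref{l4} then gives $\|IK\Psi\|^2\le C\av J\le CN^3$. Lemmas \ref{l1} and \ref{l2} give
\[
\bra{\Psi_t}I\ket{\Psi_t}=\sum_p\|P_p(e^{-itd_p}-1)\Psi\|^2\le CN .
\]
By the same lemmas, the last term of Eq.~(\ref{echo}) is at most $C\av J^{1/2}(tN)^2\sqrt N\le Ct^2N^4$. In the middle term we replace $J\Psi$ by $\av J\Psi$, with an error bounded by Lemma \ref{l5}. Dividing by $|t|\av J\ge c|t|N^3$ yields
\be
|\av{\Psi|\Psi_t}|\le C\Big(\frac{1}{|t|N^{3/2}}+\frac{1}{\sqrt{\Delta N}}+|t|N\Big).\label{decay}
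\ee

{\it The full evolution.} Now let $s=\gamma|t|N^{3/2}\le\tau$. Define $d$ from $y=w$, and put $f=e^{-itd}-1$. Lemma \ref{l2} gives $N\|f\|_Q^2\le Cs^2$. For $\phi_t=e^{-iWt}\Psi$ and disjoint pairs $p,q$,
\[
\|P_p\phi_t\|=\|P_pf_p\Psi\|,\qquad\|P_pP_q\phi_t\|=\|P_pf_pP_qf_q\Psi\| .
\]
The vector $P_qf_q\Psi$ is a zero mode in the other $N-2$ atoms. We can therefore apply Eq.~(\ref{pair}) first to the sum over $p$ and then to the sum over $q$. Lemma \ref{l4} gives $\|I\phi_t\|\le C(s+s^2)$, and Duhamel's formula gives
\[
\|e^{-iHt}\Psi-\phi_t\|\le Cu|t|(s+s^2)\le C\tau^3/\lambda .
\]
By Eq.~(\ref{var}), $\phi_t$ differs from $\Psi_{\pm\gamma t}$, up to a phase, by at most $C\kappa\tau/\sqrt\Delta$. With Eq.~(\ref{decay}) we obtain $\sqrt{F(t)}\le\min(1,C/s)+C\cE$. Hence
\be
\frac1{T_0}\int_0^{T_0}\sqrt{F(t)}\,dt\le C\cE .\label{avg}
\ee

{\it Long times.} Let $\mu$ be the spectral measure of $H$ in $\Psi$, and let $k_T(x)=\sin^2(Tx/2)/(Tx/2)^2$. This is the Fourier transform of $T^{-1}(1-|t|/T)$ on $[-T,T]$. Equation (\ref{avg}) thus implies $\int k_{T_0}(E-E')\,d\mu(E')\le C\cE$ for every $E$. So every interval of length $1/T_0$ has $\mu$-measure at most $C\cE$, which proves the claim on eigenstates. For $T\ge T_0$ we have $k_{2T}(x)\le C/(1+T_0^2x^2)$. Summing over such intervals gives
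\[
\frac1T\int_0^TF\,dt\le2\iint k_{2T}(E-E')\,d\mu(E)\,d\mu(E')\le C\cE .
\]
\end{pf}

\subsection{Required laser intensity}\label{sec:laser}

We now insert $\Delta=3/250$ \cite{Seidel} and let $N\to\infty$. Consider the quartic model, or the untruncated radial potentials of Sec.~II with $\gamma N\to0$. The latter is the LLL condition of Ref.~\cite{Riera}, and by Eq.~(\ref{curv}) it implies $\kappa\to0$. Theorem \ref{t1} with $Q=6N$, and Theorem \ref{t2} with $\tau=\min(\lambda,N,1/\kappa)^{1/4}$, give two regimes:
\begin{itemize}
\item If $\lambda\to0$, then $F(t)\to1$ uniformly for $u|t|\le\exp[c\min(1/\lambda,\sqrt N)]$.
\item If $\lambda\to\infty$, the average of $F$ over $[0,T]$ tends to zero, uniformly for $T\ge1/u$. The overlap of $\Psi$ with every eigenstate also tends to zero.
\end{itemize}
For the lattice of Ref.~\cite{Riera},
\be
\lambda=\frac{3\pi}{32}\,\frac{N^{3/2}}{g}\sqrt{\frac{E_R}{U_0}} .
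\ee
The boundary for holding the Laughlin state is therefore Eq.~(\ref{boundary}) with $f(N)$ of order $N^{3/2}$, and this exponent cannot be lowered.

The ground-state criterion cannot reach this boundary. Take $w=-\gamma m^2$, which is the quartic model up to a constant on $\cH$. Place two atoms in the orbital $m=N(N-1)/2$ and the others in $m=0$. This state lies in $\cH$ and respects the cutoff $m_L$ of Ref.~\cite{Riera}. Its energy is at most $uN^2/2-\gamma N^2(N-1)^2/2$. If $\gamma N^2\ge2u$ and $N\ge20$, the lowest energy in $\cH$ is thus at most $-\gamma N^4/5$. On the other hand, $\|H\Psi\|\le4\gamma N^3$. Any ground state $\chi$ then has $|\av{\chi|\Psi}|\le20/N$, whatever $\Omega$ is. So for $N^{-2}\ll\gamma/u\ll N^{-3/2}$ the Laughlin state is a long-lived excited state, almost orthogonal to the ground state.

At fixed $g$, the depth $U_0/E_R$ needed to hold the state scales as $N^3$. The law expected in Ref.~\cite{Riera} corresponds to $N^8$, and the condition of Ref.~\cite{RSY} to $N^6$. By the preceding paragraph, making $\Psi$ the ground state of the quartic site requires at least $N^4$.

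The exponent has a simple interpretation. A linear $w$ rotates the cloud rigidly and leaves it a zero mode. The curvature of $w$ shears it, at a rate of order $\gamma N$. Each atom is then excited with a probability of order $(\gamma N/u)^2$, and the $N$ contributions add up to $\lambda^2$.

These results concern the model of Ref.~\cite{Riera}: an isolated, rotationally symmetric site in the LLL. They do not include Landau level mixing, the sixfold terms of the lattice, tunneling or losses. They describe the storage of the state and do not provide a way to prepare it. The constants have not been optimized, so we claim no improved numerical values for $N=3,4,5$.

\section{Conclusions}

We have determined how much anharmonicity the bosonic Laughlin state tolerates in the lowest Landau level. For $\gamma N^{3/2}\ll g$ it is close to a state with an exponentially long lifetime, at any rotation frequency and for either sign of the anharmonicity. For $\gamma N^{3/2}\gg g$ it dephases, and no eigenstate resembles it. The sharp boundary is $f(N)\sim N^{3/2}$, which lies beyond the region where the Laughlin state is the ground state.

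Fidelity is a global requirement. It remains open whether a locally dressed Laughlin liquid survives up to the larger scale $\gamma N\sim g$, at which the shear rate equals the gap.

\end{document}
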